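# Exact pair momentum and algebraic order of the modulated $p$-orbital pair condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a chain of attractive fermions, with one Fermi level in the $s$ band and the other in the $p$ band, has algebraic pair order at exactly the sum $Q$ of the two Fermi momenta. The result concerns the full many-body Hamiltonian at infinite length and zero temperature. It holds for any ratio of bandwidths, at all fillings off two commensurate lines, and for sufficiently weak but fixed attraction. The pair correlation behaves as $A\cos(Qx)/|x|^\eta$ with $\eta<2$. The wave vector $Q$ is fixed by the densities, while $A$ and $\eta$ are convergent power series in the interaction. Pairing decays more slowly than the density correlations, and its susceptibility diverges as a power. The proof uses a convergent renormalization group and assumes neither bosonization nor integrability. We also derive the cusp that this order produces in a molecule projection experiment.

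## I. INTRODUCTION

Attractive fermions with unequal Fermi surfaces can form pairs of nonzero momentum, as in the Fulde-Ferrell-Larkin-Ovchinnikov state [1]. Zhang, Hung, Ho, Zhao and Liu [2] proposed an orbital version, in which the two Fermi levels lie in different bands of an optical lattice and the pair momentum is $Q\approx k_{F\uparrow}+k_{F\downarrow}$. Their evidence was a density matrix renormalization group (DMRG) calculation on 60 sites and a mean-field comparison of two trial states. Later work extended the mean-field phase diagram [3]. In one dimension (1D) the model is equivalent to a Hubbard chain with unequal hoppings and populations. Its pair correlations have been predicted by bosonization [4,5] and, for equal hoppings, by the Bethe ansatz combined with conformal field theory [6]. Both methods assume a Luttinger liquid description, which can fail for unequal hoppings through trimer formation or phase separation [5,7].

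Rigorous results come from the constructive renormalization group (RG). The closest is due to Mastropietro [8], who treated equal hoppings in a small magnetic field, including weak attraction. He obtained the one-particle and density correlations, with Fermi momenta specified up to $O(U)$ and amplitudes up to a position-dependent factor $1+O(U)$. Benfatto, Falco and Mastropietro [9] obtained Cooper pair exponents for the balanced repulsive chain. Mastropietro and Porta [10] proved the vanishing of the beta function for several channels of different velocities and applied it to edge transport. Porta, Scola and Singh [11] treated density and current response in multichannel chains. To our knowledge, finite-momentum pair order has not been established for the imbalanced chain.

Here we establish it for the Hamiltonian of Ref. [2]. We obtain a pure power law with a constant amplitude and a controlled remainder, and we show that $Q$ receives no interaction correction. The formulation of the RG as a map on a Banach space follows Ref. [12]. The use of Ward identities to control the flow goes back to Refs. [13,14]. We need the vanishing of the beta function in the form of an analytic family of fixed points, and we give a short direct proof of it. The result is limited to one chain and to weak coupling.

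## II. MODEL

We take the model of Ref. [2] without transverse hopping, with unit lattice constant:

$$
H=\sum_x\Big[-t_s(S^\dagger_xS_{x+1}+\text{h.c.})+t_p(P^\dagger_xP_{x+1}+\text{h.c.})-\mu_sn^s_x-\mu_pn^p_x+Un^s_xn^p_x\Big].\tag{1}
$$

The operators $S_x$ and $P_x$ remove a spin $\downarrow$ fermion from the $s$ band and a spin $\uparrow$ fermion from the $p$ band. The hoppings $t_s,t_p>0$ are arbitrary, and the band gap is included in $\mu_p$. Ground-state averages $\langle\cdot\rangle$ are defined as the $L\to\infty$ limit of Gibbs averages on a ring of $L$ sites at temperature $1/L$.

We fix fillings $0<n_s,n_p<1$ with

$$
n_s\ne n_p,\qquad n_s+n_p\neq1,\tag{2}
$$

and define

$$
k_s=\pi n_s,\qquad k_p=\pi(1-n_p),\qquad v_\sigma=2t_\sigma\sin k_\sigma .
$$

There are four branches $a=(\sigma,\omega)$, with $\sigma=s,p$ and $\omega=\pm$, at the Fermi points $K_a=\omega k_\sigma$. Their velocities are $v^0_{s\omega}=\omega v_s$ and $v^0_{p\omega}=-\omega v_p$.

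We write $\mu_s=-2t_s\cos k_s-\nu_s$ and $\mu_p=2t_p\cos k_p-\nu_p$. The Gibbs average is then a Grassmann integral over fields $\Psi_\sigma(X)$, where $X=(\tau,x)$. Its covariance is $1/E_\sigma$, with

$$
E_s=-iq_0-2t_s(\cos q_1-\cos k_s),\qquad E_p=-iq_0+2t_p(\cos q_1-\cos k_p).
$$

Its potential is $V_{\rm bare}=\int d\tau\sum_x(Un^sn^p+\nu_sn^s+\nu_pn^p)$. Momentum integrals below include the factor $(2\pi)^{-2}$.

## III. RENORMALIZATION GROUP CALCULATION FOR THE 1D CASE

Let $C(x)=\langle S^\dagger_0P^\dagger_0P_xS_x\rangle$, and set

$$
Q=k_s+k_p=\pi(1+n_s-n_p),\qquad Q'=k_s-k_p .
$$

At $U=0$, Wick's rule gives $C(x)=(\cos Qx-\cos Q'x)/2\pi^2x^2$. The first term comes from fermions of opposite velocities, so attraction should favor it. The precise statement is the following.

**Theorem.** *Under condition (2) there are $U_0,\delta>0$ and real-analytic chemical potentials $\mu_\sigma(U)$ such that, for $|U|<U_0$, the ground-state limit exists, $\langle n^\sigma_x\rangle=n_\sigma$, and*

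$$
C(x)=A\,\frac{\cos Qx}{|x|^{\eta}}-A'\,\frac{\cos Q'x}{|x|^{\eta'}}+O(|x|^{-2-\delta}).\tag{3}
$$

*The constants $A,A',\eta,\eta'$ are real-analytic in $U$. Both amplitudes equal $1/2\pi^2+O(U)$, and*

$$
\eta=2+\frac{2U}{\pi(v_s+v_p)}+O(U^2),\qquad \eta'=2+O(U^2).\tag{4}
$$

*The connected density correlations are $O(|x|^{-2+O(U^2)})$.*

For small $U<0$, the term at $Q$ therefore decays more slowly than the term at $Q'$ and the charge and spin density correlations. The proof occupies the rest of this section and Secs. IV to VI.

We use a large scale factor $\Lambda$. The letter $c$ denotes constants independent of $\Lambda$, whereas $O(\cdot)$ may depend on it. We fix $\Lambda$ first, then a small radius $\epsilon$, then a cutoff $r$ (Sec. V), and finally $U_0$.

*Norms and the tree bound.* Let $\psi_a(y),\bar\psi_a(y)$ be Grassmann fields on $\mathbb R^2$. A potential $V$ is a sum of even monomials with antisymmetric kernels $V^{(n)}$, $n\ge2$. Its norm is

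$$
\|V\|_h=\sum_n h^n\sup_{y_1}\int dy_2\cdots dy_n\,|V^{(n)}|\,\big(1+\operatorname{diam}\{y_1,\dots,y_n\}\big)^3,
$$

where discrete labels are included in the arguments. Integrating out a field of covariance $g$ gives

$$
(g\star V)(\psi)=-\ln\int d\mu_g(\phi)\,e^{-V(\psi+\phi)},
$$

with the constant term dropped.

We call $\kappa$ a determinant bound for $g$ if every $n\times n$ determinant $\det[(w_i\cdot w'_j)\,g(y_i-y'_j)]$, with unit vectors $w_i,w'_j$, has modulus at most $\kappa^{2n}$. Gram's inequality allows $\kappa^2=\max_a\int|\hat g_a|$. By Laplace expansion, determinant bounds add when covariances are added.

We use the fermionic tree formula [12,15]. It writes the connected expectation of $m$ even monomials as a signed sum over sets of $m-1$ contractions that join the monomials into a tree. Each term is the product of these propagators and an average of determinants of the above form, built from the other contracted fields. The average is over a probability measure independent of $g$.

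Let $\alpha$ bound both the integral and the supremum of $(1+|y|)^3|g(y)|$. The term of order $m$ in $V$ then satisfies

$$
\|(g\star V)_m\|_h\le(\alpha/\kappa^2)^{m-1}\,\|V\|^m_{h+3\kappa}.\tag{5}
$$

To see this, integrate along the tree, which costs $\alpha$ per line. The weight of the whole cluster is at most the product of the weights of its vertices and lines. There are $(m-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$, and the factor $1/m!$ cancels the numerator. After extracting $\kappa^{-2(m-1)}$, a vertex with $n$ legs contributes

$$
\sum_d d\binom nd\kappa^d(h+\kappa)^{n-d}\le(h+3\kappa)^n .
$$

An *observable centered at $y$* is normed in the same way, except that all arguments are integrated and $y$ is included in the diameter. Rooting the tree at the observable gives the same bound for the derivative of $g\star V$ in its direction. For the second derivative, with observables centered at $y$ and $y'$, we bound one line on the path between them by its supremum. The result has unweighted norm $O((1+|y-y'|)^{-3})$ times the product of their norms. All these bounds also hold with the weights omitted throughout.

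*One RG step.* Let $\chi(k)$ be smooth and radial, with $0\le\chi\le1$, equal to 1 for $|k|\le1$ and to 0 for $|k|\ge2$. Let $f(k)=\chi(k/2)$. A state $\mathcal V=(v,V)$ describes fields with potential $V$ and covariance $\chi/D_a$, where

$$
D_a(k)=-ik_0+v_ak_1 .
$$

The $v_a$ are complex and close to $v^0_a$. To *smooth* a leg means to multiply it by $f(k)$. This leaves the integral unchanged, since $f=1$ on the support of $\chi$.

A monomial is *neutral* if it conserves the particle number of each branch. We require the kernels with two and four legs to be translation invariant, and either neutral or of the type $\bar\psi_a\bar\psi_a\psi_b\psi_b$. Kernels with six or more legs are unrestricted. They will carry all the higher umklapp processes.

Let $\hat V_a(k)$ be the coefficient of $\bar\psi_a\psi_a$, and let $\ell_a(k)$ be its linear Taylor term. Write $D_a+\ell_a=z_aD'_a$, which defines $z_a$ and the new velocity. Moving $f(\Lambda k)\ell_a$ from the potential into the Gaussian measure changes the covariance to

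$$
\hat g_a+\frac{\chi(\Lambda k)}{z_aD'_a},\qquad \hat g_a=\frac{\chi(k)-\chi(\Lambda k)}{D_a+f(\Lambda k)\ell_a}.\tag{6}
$$

The map $\mathcal R$ consists of three operations.

1. Form $g\star\big(V-\sum_a\bar\psi_af(\Lambda k)\ell_a\psi_a\big)$.
2. Substitute $\psi_a(y)\to(z_a\Lambda)^{-1/2}\psi_a(y/\Lambda)$, and likewise for $\bar\psi_a$.
3. Smooth the kernels with two and four legs. Replace each by the antisymmetrization of $V^{(n)}(0,y_2-y_1,\dots,y_n-y_1)$, and delete the types that are not allowed.

The last operation has norm at most $c$. On every orbit used below it reduces to the smoothing, so the step is exact.

The Gram bound of $g$ is independent of $\Lambda$, because $1/|k|$ is locally integrable. The same is true on tori of side at least 1 with antiperiodic time. We take $\kappa$ to be four times a common such bound, put $h=3\kappa$, and use the norm $\|\cdot\|_{2h}$. Rescaling and returning from $h$ to $2h$ multiplies the $n$-leg norm by at most $3^n\Lambda^{2-n/2}$. By Eq. (5), $\mathcal R$ is therefore analytic near the free state $(v^0,0)$, which we take as the origin.

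*Linearization.* The derivative of $\mathcal R$ at the origin is triangular, since self-contractions only lower the number of legs. Its diagonal blocks are as follows.

- On kernels with $n\ge6$ it has norm at most $c/\Lambda$.
- A four-leg kernel becomes $\hat V(k/\Lambda)\prod_jf(k_j)$. Its value at zero momentum is preserved. If that value vanishes, the norm is multiplied by at most $c/\Lambda$.
- A two-leg kernel becomes $[\Lambda\hat V_a(k/\Lambda)-f(k)\ell_a(k)]f(k)^2$. Its value at zero is multiplied by $\Lambda$, and its linear term is removed. On kernels vanishing to second order, the norm is multiplied by at most $c/\Lambda$.

The last two bounds follow by Taylor expansion of the smoothing function in position space. The first and second moments of the rescaled kernel supply the factors $\Lambda^{-1}$ and $\Lambda^{-2}$.

Thus the eigenvalue $\Lambda$ belongs to the four mass terms $m_a\bar\psi_af^2\psi_a$. By antisymmetry, a four-leg kernel has only six independent values at zero momentum. The eigenvalue 1 therefore has multiplicity ten. Its eigenvectors are the four velocity changes and the six smoothed interactions

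$$
\sum_{a<b}\lambda_{ab}\int dy\,\bar\psi_a\psi_a\bar\psi_b\psi_b ,\tag{7}
$$

whose self-contractions vanish because $\hat g$ is odd. The rest of the spectrum has modulus at most $c/\Lambda$.

We use spectral coordinates $(m,u,\zeta)$, where $u=(v-v^0,\lambda)$. For large $\Lambda$ and a suitable equivalent norm,

$$
\mathcal R(m,u,\zeta)=(\Lambda m,\;u,\;\mathcal A\zeta)+O(\|\mathcal V\|^2),\qquad\|\mathcal A\|\le\tfrac18 .\tag{8}
$$

## IV. WARD IDENTITY ANALYSIS FOR THE CONTINUUM CASE

Equation (8) does not prevent $u$ from drifting to strong coupling. To exclude this, consider the continuum model with covariance $\chi/D_a$ and bare potential (7). Its initial state is $\mathcal V_0=(0,u,0)$.

Its orbit $\mathcal V_N$ is neutral and translation invariant. It is also invariant under the inversion $\psi(y)\to i\psi(-y)$, $\bar\psi(y)\to i\bar\psi(-y)$. Inversion reverses the masses, so $m=0$ along the orbit. We shall show that, for small complex $u$, the orbit converges to a fixed point that is analytic in $u$:

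$$
\mathcal V_N=\mathcal V_*(u)+O(4^{-N}|u|),\qquad \mathcal V_*(u)=(0,u,0)+O(|u|^2).\tag{9}
$$

*Combining $N$ steps.* Undo the rescalings, and put $\chi_N(k)=\chi(\Lambda^Nk)$ for $N\ge1$. The remaining covariance is $\chi_N/E_N$. Here $E_N=Z_ND_N$, where $D_N$ has the velocity reached at step $N$ and $Z_N$ is the product of the factors $z$. Let $E$ be the original inverse covariance on the support of $\chi_N$. Branch labels are suppressed.

Modes outside this support have been integrated completely, so they enter with their original covariance. Inside it, only the last step has integrated anything. That step has covariance $(1-\chi_N)/E_N$, and the quadratic terms added to the potential sum to $E-E_N$. Completing the square gives, on the remaining fields,

$$
V_N(\psi)=W(\beta\psi)+\bar\psi\,\beta(E-E_N)\,\psi,\qquad W=G\star V_{\rm bare},\tag{10}
$$

where

$$
\beta=\frac{E_N}{\chi_NE_N+(1-\chi_N)E},\qquad G=\frac{(1-\chi_N)\beta}{E_N}
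$$

on the support of $\chi_N$. Elsewhere $G$ is the original covariance. Near $k=0$ we have $G=0$ and $\beta=1$. Differentiating along a direction $e$ gives

$$
\partial_eG=-G^2\partial_eE-\beta^2\Theta_N,\qquad
\Theta_N=\frac{\partial_e\chi_N}{E_N}+\frac{\chi_N(1-\chi_N)\,\partial_eE_N}{E_N^2}.\tag{11}
$$

For the continuum model $E=D$, and the outer shell $1\le|k|\le2$ adds to the right side of the first equation the term

$$
\tilde\Theta=\frac{\partial_e\chi}{D}-\frac{\chi(1-\chi)\,\partial_eD}{D^2}.
$$

Equation (10) is an identity between graph expansions, which converge at fixed $N$ for small enough coupling.

*Ward identity.* For a neutral potential, let $\partial_{a,e}$ be the derivative obtained by shifting the momenta of all legs of branch $a$ along $e$. We extend it linearly to complex $e$. In every graph the $a$ lines form closed loops or join external legs, so their momenta can be shifted together. Hence $\partial_{a,e}W$ is the first-order change of $W$ when $V_{\rm bare}$ changes by $\partial_{a,e}V_{\rm bare}$ and $G_a$ by $\partial_eG_a$.

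We evaluate this relation on the two-leg kernel of branch $b$ at zero momentum. The three parts of $\partial_eG_a$ act as follows.

- The part $-G^2\partial_eD$ inserts the vertex $(\partial_eD_a)\bar\psi_a\psi_a$ in an internal line. Insertions in external lines vanish, since $G(0)=0$. The effect is therefore that of adding this vertex to $V_{\rm bare}$, minus the vertex itself.
- The part $\tilde\Theta$ is equivalent to a change of $V_{\rm bare}$, because $(G+t\tilde\Theta)\star V=G\star(t\tilde\Theta\star V)$.
- The part $\beta^2\Theta_N$ vanishes near zero momentum, so it can only close a loop. By Eq. (10), it contracts two legs of $V_N^{(4)}$ with $\Theta_N$.

We collect the changes of the bare potential in

$$
j_{a,e}=(\partial_eD_a)\,\bar\psi_af^2\psi_a+\partial_{a,e}V_{\rm bare}+\frac{d}{dt}\big(t\tilde\Theta_a\star V_{\rm bare}\big)\Big|_{t=0}.
$$

This polynomial has rapidly decaying kernels and does not depend on $N$.

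Let $T(\mathcal V)$ be $\Lambda^{-1}$ times the derivative of one step with respect to the potential, with $\ell$ and $g$ held fixed. Put $T_N=T(\mathcal V_N)$. Let $\operatorname{ev}V\in\mathbb C^4$ be the values $\hat V_b(0)$. Near zero momentum, Eq. (10) gives $\hat W+E=\hat V_N+E_N$. Restoring the rescalings, we obtain

$$
\big[\operatorname{ev}\,T_{N-1}\cdots T_0\,j_{a,e}\big]_b=M_{ba}(\mathcal V_N;e),\tag{12}
$$

where

$$
M_{ba}(\mathcal V;e)=\delta_{ab}\,\partial_e(D_a+\hat V_a)(0)+\big[\operatorname{ev}\,\langle V^{(4)}\rangle_{\Theta_a}\big]_b .
$$

The bracket $\langle\cdot\rangle_{\Theta_a}$ denotes one contraction of two $a$ legs with

$$
\Theta_a=\frac{\partial_e\chi}{D_a}+\frac{\chi(1-\chi)\,\partial_eD_a}{D_a^2}.
$$

The factors $Z_{N,a}$ cancel between $\Theta_N$ and the contracted legs. Thus $M$ is an analytic function of the state alone.

For branch $a$ we choose the two directions $e=(i,0)$ and $\bar e=(-iv^0_a,1)$, so that $\partial_eD_a=1$ and $\partial_{\bar e}D_a=v_a-v^0_a$. They give two $4\times4$ matrices $M$ and $\bar M$, equal to 1 and 0 at the origin. Define

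$$
B(\mathcal V)=M^{-1}\bar M .
$$

At $v=v^0$, the operator $\partial_{\bar e}$ is $2v_a^0$ times the derivative with respect to the complex conjugate of $D_a$. Cauchy's formula then gives $\int\partial_{\bar e}\chi/D_a=-\operatorname{sgn}(v^0_a)/2\pi$. Consequently

$$
B_{ba}(0,u,0)=\delta_{ab}(v_a-v^0_a)\pm\frac{\lambda_{ab}}{2\pi}+O(|u|^2),\tag{13}
$$

with $\lambda_{ba}=\lambda_{ab}$ and $\lambda_{aa}=0$. The signs are immaterial. What matters is that the derivative of $B$ with respect to $u$ is injective.

*Convergence of the flow.* We now show that $B$ is almost conserved. Assume inductively that the orbit stays within distance $\epsilon$ of the origin up to some step, for all $|u|<\epsilon_1$. By Eq. (8), the next state is within $2\epsilon$. Both sides of Eq. (12) are analytic in $u$, so the identity holds on this whole ball, up to and including the next step.

Let $J_N$ and $\bar J_N$ be the linear maps from $\mathbb C^4$ to potentials whose columns are $T_{N-1}\cdots T_0\,j_{a,e}$ and $T_{N-1}\cdots T_0\,j_{a,\bar e}$. Let $\iota$ map $\mathbb C^4$ to the mass terms, and put $\Pi=1-\iota\operatorname{ev}$. Initially, $J_1=\iota+O(|u|)$ and $\bar J_1=O(|u|)$.

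The estimates of Sec. III show that $T(0)\iota=\iota$ and that $\Pi T(0)=\Pi T(0)\Pi$ has spectral radius at most $c/\Lambda$. We use a norm in which this operator is at most $1/8$.

By Eq. (12), $\operatorname{ev}J_N=M_N=1+O(\epsilon)$. Hence $\|\Pi J_{N+1}\|\le\frac14\|\Pi J_N\|+O(\epsilon)$, and so $J_N=\iota+O(\epsilon)$.

Put $B_N=B(\mathcal V_N)$ and $Y_N=\bar J_N-J_NB_N$. Equation (12) gives $\operatorname{ev}Y_N=0$. By definition,

$$
T_NY_N=Y_{N+1}+J_{N+1}(B_{N+1}-B_N).
$$

Applying $\operatorname{ev}$ and substituting back, we find

$$
B_{N+1}-B_N=M_{N+1}^{-1}\operatorname{ev}T_NY_N,\qquad Y_{N+1}=[\Pi T(0)+O(\epsilon)]\,Y_N .
$$

Since $Y_1=O(|u|)$, it follows that

$$
B_{N+1}-B_N=O(4^{-N}|u|).\tag{14}
$$

Let $\Delta_N=\mathcal V_{N+1}-\mathcal V_N$, so that $\Delta_0=O(|u|^2)$. Equations (13) and (14), together with Eq. (8), give

$$
|\Delta^u_N|=O\big(4^{-N}|u|+\|\Delta^\zeta_N\|\big),\qquad
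\|\Delta^\zeta_N\|\le\tfrac18\|\Delta^\zeta_{N-1}\|+O(\epsilon)\|\Delta_{N-1}\| .
$$

For small $\epsilon$ these imply $\|\Delta_N\|=O(4^{-N}|u|)$, with a constant independent of the number of steps. Choosing $\epsilon_1$ small compared with $\epsilon$ closes the induction. Uniform convergence and Eq. (8) then give Eq. (9).

## V. PHASE DIAGRAM

The two lines excluded in Eq. (2) divide the square of fillings into four triangles. We show that, at every point of these triangles, the weakly coupled chain flows to one of the fixed points (9).

*The first integration.* We split the lattice field as

$$
\Psi_\sigma(X)=\Psi^{\rm uv}_\sigma(X)+r^{1/2}\sum_\omega e^{iK_ax}\psi_a(rX).
$$

Write $r^{-1}E_\sigma(rk_0,K_a+rk_1)=D^0_a(k)+\gamma_a(k)$, where $D_a^0$ has velocity $v_a^0$ and $\gamma_a=O(rk_1^2)$. We give $\psi_a$ the covariance $\chi/(D^0_a+\chi\gamma_a)$.

The remaining covariance $g_{\rm uv}$ is smooth in momentum and vanishes near the Fermi points. In position space it is bounded and decays faster than any power. Pedra and Salmhofer [16] proved that the covariance $1/E_\sigma$ of lattice fermions has a determinant bound independent of volume and temperature. By additivity, so does $g_{\rm uv}$. Equation (5) therefore applies to $g_{\rm uv}\star V_{\rm bare}$, with measures as kernels.

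After this integration we smooth all legs and move $\bar\psi_a\gamma_af^2\psi_a$ into the potential. This gives an initial state, analytic in $\nu$ and $U$, with

$$
\|\mathcal V_0\|\le O(r)+c_r(|U|+|\nu|),
$$

where $c_r$ depends on $r$.

We must check the restriction on kernels with two and four legs. By translation invariance on the lattice, such a kernel carries zero total frequency. Its total momentum at step $N$ lies in $(\theta+2\pi\mathbb Z)\Lambda^N/r$. Conservation of both particle numbers restricts $\theta$ to

$$
0,\qquad \pm2k_\sigma,\qquad \pm4k_\sigma,\qquad \pm2k_s\pm2k_p .
$$

After smoothing, the total momentum is at most 16 in modulus. For small $r$ it must therefore vanish, which requires $\theta\in2\pi\mathbb Z$. By Eq. (2), this leaves only neutral kernels and, if $k_\sigma=\pi/2$, the type $\bar\psi_a\bar\psi_a\psi_b\psi_b$. Hence every step is exact.

*Choice of chemical potentials.* We look for orbits of the form $\mathcal V_N=\mathcal V_*(u)+\Delta_N$, with prescribed initial coordinates $(u_0,\zeta_0)$. The sequence $\Delta$ is normed by $\sup_N4^N\|\Delta_N\|$.

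The linearization of this problem at the origin has a bounded inverse. The $m$ and $u$ components of $\Delta$ are solved backward from infinity, since $\Lambda$ and 1 exceed $1/4$. The $\zeta$ component is solved forward, since $1/8<1/4$. The initial condition then fixes $u$. By the implicit function theorem there is a unique small solution, analytic in the data. It determines the initial mass, $m_0=\Phi(u_0,\zeta_0)$.

At $U=\nu=0$ the lattice potential is quadratic and vanishes to second order at $k=0$. Such potentials form an invariant subspace of the contracting directions. For small $r$, the equation $m_0=\Phi(u_0,\zeta_0)$ therefore holds at $U=\nu=0$.

Reflection symmetry reduces this equation to two components. At $U=\nu=0$, the derivative of $\mathcal V_0$ with respect to $\nu_\sigma$ is $1/r$ times the mass term of species $\sigma$. A second use of the implicit function theorem gives analytic functions $\nu(U)$ and $u(U)$, vanishing at $U=0$, for which

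$$
\mathcal V_N=\mathcal V_*(u(U))+O(4^{-N}).\tag{15}
$$

Complex conjugation combined with $\omega\to-\omega$ commutes with the construction. By uniqueness, $\nu$ is real for real $U$.

To first order in $U$ there are no kernels with more than four legs, and the quartic kernel at zero momentum is unchanged by each step. Uniform convergence gives

$$
\lambda_{ab}=\begin{cases}U+O(U^2),& a,b\text{ in different bands},\\ O(U^2),& a,b\text{ in the same band}.\end{cases}\tag{16}
$$

*The thermodynamic limit.* So far the flow has been defined on the plane. In the finite system, step $N$ takes place on a torus of side $L_N=rL\Lambda^{-N}$, with antiperiodic time and twisted space. We perform the same exact steps there, using the functions $\ell_a$ of the plane. Each covariance is replaced by its sum over images, $g^L$. Once $L_N<1$ no modes remain, because $|k_0|\ge\pi/L_N>2$.

Let $d_N$ be the unweighted norm of the difference between the torus potential and the periodized plane potential. We first compare the two orders of integrating and periodizing. After the tree lines are unfolded, the two tree expansions differ only in having $g^L$ or $g$ in the determinants.

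Clusters of diameter above $L_N/2$ contribute $O(\epsilon L_N^{-3})$ because of the weight. In smaller clusters, the matrix entries differ by $O(L_N^{-3})$. Interpolating linearly between $g$ and $g^L$ bounds the difference of two $n\times n$ determinants by $n^2$ minors times $O(L_N^{-3})$. The factor four in our choice of $\kappa$ absorbs this cost.

Combining this with the Lipschitz bound that follows from Eq. (5), we get

$$
d_{N+1}\le[c\Lambda+O(\epsilon+d_N)]\,d_N+O(\epsilon L_N^{-3}).
$$

The same comparison applies to the first integration, so $d_0\le\epsilon L_0^{-3}$ for small $U$. Since $\Lambda^3\gg c\Lambda$, induction gives $d_N=O(\epsilon L_N^{-3})$. The torus flow thus stays in the domain of convergence through its last step.

An even local observable is propagated by the derivative of each step at fixed $\ell$ and $g$. We smooth its two-leg kernel and keep its constant term, which at the end is its expectation. Each leg gains $\Lambda^{-1/2}$ under rescaling. The nonconstant part therefore shrinks by $c/\Lambda$ per step, uniformly in $L$. The contribution of each fixed step converges as $L\to\infty$, by the comparison above.

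Dominated convergence shows that the limiting expectation exists and is given by the flow on the plane. The same argument applies to connected correlations of two observables, and to the continuum model of Sec. IV.

*The fillings.* It remains to check that the densities are the prescribed $n_\sigma$. We adapt the frequency-shift argument of Luttinger and Ward [17].

Let $n^{(N)}_\sigma$ be the constant term of the density after $N$ steps. Equations (10) and (11) hold in lattice units near each Fermi point, with $E=E_\sigma$. With the remaining field set to zero, the two-point function is $G-G^2\hat W$. Therefore

$$
n^{(N)}_\sigma-n_\sigma=\int(E^{-1}-G)+\int G^2\hat W .
$$

In any vacuum graph the oriented time differences along the lines of species $\sigma$ add to zero, since the bare vertices are instantaneous. Summing over graphs gives $\int\hat W\,\partial_0G=0$. Using $\partial_0E=-i$ in Eqs. (10) and (11), we find

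$$
n^{(N)}_\sigma-n_\sigma=\int(E^{-1}-G)-i\sum_\omega\int\Theta_N\,\big[\hat V_N-\beta(E-E_N)\big].\tag{17}
$$

Consider the disk $|U|\le\epsilon_2/N$, with $\epsilon_2$ small and fixed. There $Z_N=1+O(N|U|)$ is close to 1, so both sides are analytic and Eq. (17) holds throughout the disk. The first integrand is $O(1/|k|)$ on disks of radius $O(\Lambda^{-N})$. In the second term, $\int|\Theta_N|=O(1)$ and the bracket is $O(\Lambda^{-N})$.

By Cauchy's estimate, the $j$th Taylor coefficient of $n^{(N)}_\sigma-n_\sigma$ is $O(N^j\Lambda^{-N})$, which tends to zero. But $n_\sigma^{(N)}$ converges uniformly on a fixed disk in $U$. All Taylor coefficients of the limit of $n_\sigma^{(N)}-n_\sigma$ therefore vanish, and $\langle n^\sigma_x\rangle=n_\sigma$ exactly.

## VI. PAIR CORRELATION FUNCTION

*Scaling operators.* Let $\mathcal L(\mathcal V)$ be the one-step map on observables centered at the origin, modulo constants. By the estimates of Sec. III, $\Lambda\mathcal L(0)$ has eigenvalue 1 on the smoothed local bilinears. The rest of its spectrum has modulus at most $c/\Lambda$. Hence $\Lambda\mathcal L(\mathcal V_*)$ is the direct sum of a finite block $\rho=1+O(|u|)$, analytic in $u$, and an operator of norm at most $1/4$ in a suitable norm.

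By Eq. (15), $\mathcal L(\mathcal V_N)-\mathcal L(\mathcal V_*)=O(4^{-N})$. Summing these errors by variation of constants gives, for any even local observable,

$$
\Lambda^N\mathcal O_N=\rho^N\mathcal O_*+O(2^{-N}).\tag{18}
$$

Here $\mathcal O_*$ lies in the finite block and is analytic in $U$.

The fixed point is neutral, so $\rho$ preserves all four branch charges. The bilinears with the particle numbers of $PS$ are the four products $\psi_a\psi_b$, with $a$ in the $s$ band and $b$ in the $p$ band. Their branch charges are distinct. Each therefore gives an eigenvalue $\rho_{ab}$ that is simple in its own charge sector. The conjugate bilinears give eigenvalues $\tilde\rho_{ab}$, and we define

$$
\Lambda^{-\eta_{ab}}=\Lambda^{-2}\rho_{ab}\tilde\rho_{ab}.
$$

*Sum over scales.* Let $\Gamma_N$ be minus the second derivative of step $N$ with respect to the potential, at fixed $\ell$ and $g$. Let $\mathcal E_N$ be the expectation produced by all steps from $N$ on. By the chain rule,

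$$
\langle\mathcal O(0);\mathcal O'(X)\rangle=\sum_{N\ge0}\mathcal E_{N+1}\big[\Gamma_N(\mathcal O_N,\mathcal O'_N)\big]+O(|X|^{-3}),\tag{19}
$$

where the last term comes from $g_{\rm uv}$.

The functional $\mathcal E_N$ is bounded in the unweighted norm. By Sec. III, $\Gamma_N$ carries the factor $(1+r\Lambda^{-N}|X|)^{-3}$. Both differ from their fixed-point values by $O(4^{-N})$ in these norms.

We insert Eq. (18) in Eq. (19). A lattice translation multiplies the component $ab$ by $e^{i(K_a+K_b)x}$, and neutrality removes the cross terms at the fixed point. The errors add up to at most a constant times

$$
\sum_{N\ge0}(2/3)^N\Lambda^{-2N}(1+r\Lambda^{-N}|X|)^{-3}=O(|X|^{-2-\delta}),\qquad \Lambda^\delta=3/2 .
$$

The time-ordered pair correlation is therefore

$$
C(X)=\sum_{ab}c_{ab}\,e^{i(K_a+K_b)x}F_{ab}(rX)+O(|X|^{-2-\delta}),\tag{20}
$$

with coefficients $c_{ab}$ analytic in $U$ and

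$$
F_{ab}(y)=\sum_{N\in\mathbb Z}\Lambda^{-\eta_{ab}N}\varphi_{ab}(\Lambda^{-N}y).
$$

Here $\varphi_{ab}(y)$ is $\mathcal E_*\Gamma_*$ evaluated on the two eigenvectors at separation $y$. It is continuous, analytic in $u$, and $O((1+|y|)^{-3})$. It is even by inversion symmetry. The terms with $N<0$, which we have added, contribute only $O(|X|^{-3})$.

*Absence of log-periodic modulation.* By construction, $|y|^{\eta_{ab}}F_{ab}(y)$ is invariant under $y\to\Lambda y$. We show that it is constant on each ray.

The derivation of Eq. (20) also applies to the smoothed bilinear $\psi_a\psi_b$ in the continuum model with parameter $u$. Its correlation is asymptotic to a nonzero multiple of the same $F_{ab}$. At $u=0$ this is a product of two free propagators, which vanishes nowhere. On each ray, $|y|^{\eta_{ab}}F_{ab}$ is therefore a nonzero constant times $1+O(|u|)$.

The continuum model, defined as a limit of tori, does not involve $\Lambda$. We may thus repeat its analysis with a second large factor $\Lambda'$ for which $\ln\Lambda'/\ln\Lambda$ is irrational. It follows that $F_{ab}(\Lambda'y)/F_{ab}(y)$ has a limit at infinity. Being invariant under $y\to\Lambda y$, this ratio is constant.

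Hence $y\to\Lambda'y$ multiplies $|y|^{\eta_{ab}}F_{ab}$ by a constant. All integer powers of that constant are close to 1, so it equals 1. A continuous function of $\ln|y|$ with two incommensurate periods is constant. Thus $F_{ab}$ is homogeneous of degree $-\eta_{ab}$.

At equal times, Eq. (20) is now a sum of four pure powers, with wave vectors $\pm Q$ and $\pm Q'$. These are distinct modulo $2\pi$ by Eq. (2). Since $C(x)$ is real and even, opposite wave vectors have equal, real exponents and amplitudes. This is Eq. (3). The values of $A$ and $A'$ at $U=0$ are those of the free chain.

*The exponents.* Apply $N$ steps at the fixed point to $\psi_a\psi_b$. To first order in $u$, only one graph changes its value at zero momentum. Apart from the factor $\Lambda^{-N}$, that value becomes

$$
1-\lambda_{ab}\int\frac{(\chi-\chi_N)^2}{D^0_a(k)D^0_b(-k)}=1-\lambda_{ab}\,[\,I_{ab}N\ln\Lambda+O(1)\,].
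$$

Integration over $k_0$ by residues gives

$$
I_{ab}=\begin{cases}1/[\pi(|v^0_a|+|v^0_b|)],& v^0_av^0_b<0,\\ 0,& v^0_av^0_b>0.\end{cases}
$$

Comparing the terms linear in $N$ with Eq. (18) yields $\rho_{ab}=1-\lambda_{ab}I_{ab}\ln\Lambda+O(|u|^2)$, and the same for $\tilde\rho_{ab}$. The pairs at $\pm Q$ have opposite velocities, while those at $\pm Q'$ move in the same direction. With Eq. (16) this proves Eq. (4).

For the densities, the finite block corresponds to the bilinears $\bar\psi_a\psi_{a'}$ with $a$ and $a'$ in the same band. If $a=a'$, the first-order graph has two lines of equal velocity and no term linear in $N$. If $a\ne a'$, it is proportional to $\lambda_{aa'}=O(U^2)$. This block is therefore $1+O(U^2)$. Equations (18) and (19) then give the stated bound on the density correlations, which completes the proof. ∎

## VII. SIGNATURE OF THE PAIR ORDER IN A MOLECULE PROJECTION EXPERIMENT

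A fast sweep across a Feshbach resonance converts on-site pairs into molecules. In the approximation used in Ref. [2], their momentum distribution is $n_q=\sum_xe^{iqx}C(x)$. For free fermions this function is piecewise linear, and $Q$ is merely the edge of a plateau.

For small $U<0$ we have $1<\eta<2$. The remainder in Eq. (3) has a continuously differentiable Fourier transform, and the power laws at the other three wave vectors are smooth near $Q$. The resonant term gives

$$
n_Q-n_q=\frac{\pi A}{2\,\Gamma(\eta)\sin[\pi(\eta-1)/2]}\;|q-Q|^{\eta-1}+O(|q-Q|).\tag{21}
$$

Arbitrarily weak attraction thus produces strict local maxima, with infinite slopes, exactly at $\pm Q$. For the fillings $n_s=49/60$ and $n_p=15/60$ of Ref. [2], these lie at $\pm13\pi/30\approx\pm0.433\pi$ modulo $2\pi$, where their DMRG peak was found.

The tendency to condense is measured by the pair susceptibility. Cut off at distance $R$ in space and imaginary time, it is

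$$
\sum_x\int_{|X|<R}d\tau\,\cos(Qx)\,C(X)=[a_0+o(1)]\,R^{2-\eta},\qquad a_0>0.\tag{22}
$$

This follows from Eq. (20) and the homogeneity of $F_{ab}$. The terms that still oscillate give $o(R^{2-\eta})$, by continuity of $F_{ab}$. The constant $a_0$ is positive because, on the unit circle, the resonant terms differ by $O(U)$ from their free values, whose real part is

$$
\frac{v_sv_p\tau^2+x^2}{4\pi^2(v_s^2\tau^2+x^2)(v_p^2\tau^2+x^2)}>0 .
$$

The theorem includes rational density ratios such as $n_s=2n_p$, provided Eq. (2) holds. At such fillings and any fixed $t_p/t_s$, a trimer phase with exponentially decaying pair correlations [5] therefore does not replace this state at arbitrarily weak attraction.

The threshold $U_0$ depends on the hoppings and fillings, and we have not evaluated it. In particular, we do not claim that it covers the value $U=-9t_s$ used in Ref. [2]. The two commensurate lines, and true long-range order at nonzero transverse hopping, also lie outside the present proof.

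## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964); A. I. Larkin and Y. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[2] Z. Zhang, H.-H. Hung, C. M. Ho, E. Zhao, and W. V. Liu, Phys. Rev. A **82**, 033610 (2010), arXiv:0910.2431.

[3] B. Liu, X. Li, R. G. Hulet, and W. V. Liu, arXiv:1505.08164; *Fulde-Ferrell-Larkin-Ovchinnikov pairing states between s- and p-orbital fermions*, arXiv:1612.01709.

[4] K. Yang, Phys. Rev. B **63**, 140511(R) (2001); H.-Y. Cui, Y.-H. Yeh, R. G. Hulet, H. Pu, T. Giamarchi, and X.-W. Guan, arXiv:2603.13958.

[5] E. Burovski, G. Orso, and T. Jolicoeur, Phys. Rev. Lett. **103**, 215301 (2009); G. Roux, E. Burovski, and T. Jolicoeur, arXiv:1103.2941.

[6] A. Lüscher, R. M. Noack, and A. M. Läuchli, arXiv:0712.1808; E. Zhao and W. V. Liu, Phys. Rev. A **78**, 063605 (2008); S. Cheng *et al.*, arXiv:1710.08742.

[7] B. Wang, H.-D. Chen, and S. Das Sarma, arXiv:0901.4896.

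[8] V. Mastropietro, J. Stat. Phys. **121**, 373 (2005), arXiv:cond-mat/0502415, Theorem 2.

[9] G. Benfatto, P. Falco, and V. Mastropietro, arXiv:1303.3681 and arXiv:1303.3684.

[10] V. Mastropietro and M. Porta, Commun. Math. Phys. **395**, 1097 (2022), arXiv:2108.13708.

[11] M. Porta, G. Scola, and H. P. Singh, arXiv:2509.08665.

[12] A. Giuliani, V. Mastropietro, and S. Rychkov, J. High Energy Phys. 01 (2021) 026. Scaling operators in that framework are treated by A. Giuliani, V. Mastropietro, S. Rychkov, and G. Scola, arXiv:2404.14904.

[13] W. Metzner and C. Di Castro, Phys. Rev. B **47**, 16107 (1993).

[14] G. Benfatto and V. Mastropietro, Commun. Math. Phys. **258**, 609 (2005).

[15] A. Lesniewski, Commun. Math. Phys. **108**, 437 (1987).

[16] W. A. de S. Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008), arXiv:0707.2810.

[17] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960); J. M. Luttinger, Phys. Rev. **119**, 1153 (1960).
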